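# Eigenstate criticality at infinite temperature: exact exponents for static and Floquet Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-time correlators at infinite temperature have been proposed as order parameters for localisation-protected quantum order, on evidence that applies deep inside the phases. We determine their behaviour up to the phase boundaries of the non-interacting disordered Ising chain and its periodically driven version, with proofs and at any strength of disorder. The long-time correlator is extensive exactly in the spin glass and $\pi$-spin glass phases. At a distance $\delta$ from a critical line, its density lies between two constant multiples of $\delta^\beta$, with $\beta=(3-\sqrt5)/2$. At the Floquet multicritical point the onset of order is not universal. The exponent is $2\beta$ when bonds and fields are equally disordered, whereas for weak field disorder the order vanishes at least as fast as $\delta^\gamma$, with $\gamma$ arbitrarily close to $2$.

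## I. Introduction

Localisation allows highly excited eigenstates to break symmetries. The standard examples are the spin glass phase of the disordered Ising chain [1,2] and, under periodic driving, the $\pi$-spin glass or discrete time crystal [3,4]. Roy and Lazarides [5] argued that such order is visible in the fully mixed state, through two-time correlators and the dynamical potentials that generate them. They supported this with phenomenology and numerics on short chains, and left the critical points open.

Two questions remain:

- Is the diagnostic sharp? The correlator weights all eigenstates equally, so it depends on resonances at every energy and could vanish before the phase boundary is reached.
- How does the order set in, both along the critical lines and at the multicritical point where the four Floquet phases meet?

We answer the first question by proving a necessary and sufficient condition for order in the free-fermion chains. The boundaries agree with those known for the ground state [6] and for the single-particle problem, which in the driven case is a split-step quantum walk [7].

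The best previous answers to the second question come from the strong-disorder renormalisation group, which is not rigorous. Fisher found $\beta=(3-\sqrt5)/2$ for the ground state [8]. Vosk and Altman predicted the same exponent for the long-time autocorrelation at high energy [9], and the method has been extended to driven chains [10–12]. We prove this power law at infinite temperature, up to constant factors, for both chains.

At the multicritical point the outcome differs from the existing prediction. According to Ref. [12], the autocorrelation there decays as $(\ln t)^{-\beta}$, just as on the critical lines. With the usual correspondence $\ln t\sim1/\delta$, this suggests an onset $\delta^\beta$. We find $\delta^{2\beta}$ for the ensemble used in that work, and a strictly faster vanishing for other ensembles. The cause is a statistical correlation between the disorder seen at quasienergies $0$ and $\pi$. Roberts and Motrunich found a similar mechanism in the random XYZ chain [13].

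Two of our ingredients have clear precedents. The exponent $\beta$ governs persistence in Sinai's model [14], where it was established by Cheliotis and Devulder [15,16]. Our localisation estimate adapts the Kunz–Souillard method [17,18]. Rigorous work on chiral chains [19,20] concerns single-particle quantities, and Ref. [21] studies the memory carried by zero modes at criticality. The additional difficulty here is that a bulk spin is a string of fermions and involves all the modes.

Section II defines the models and states the results. Section III bounds the order parameter of a single sample from both sides. Sections IV and V supply the localisation and random-walk estimates needed to average these bounds, which is done in Sec. VI. Section VII treats non-universality, and Sec. VIII concludes.

## II. Spatiotemporal correlations and eigenstate transitions

### A. Models

We study the chains of Ref. [5] without the interaction $J_x\sigma^x_\ell\sigma^x_{\ell+1}$. The bonds $J_\ell$ and fields $h_\ell$ form two independent i.i.d. sequences.

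#### 1. Static

The Hamiltonian and the logarithmic couplings are
$$\mathcal H=\sum_{\ell=1}^{L-1}J_\ell\sigma^z_\ell\sigma^z_{\ell+1}+\sum_{\ell=1}^Lh_\ell\sigma^x_\ell,\qquad \xi_J=\ln J^2,\quad\xi_h=\ln h^2.\tag{1}$$

#### 2. Floquet

The evolution over one period and the logarithmic couplings are
$$U_F=e^{-\frac i2\sum h_\ell\sigma^x_\ell}\,e^{-\frac i2\sum J_\ell\sigma^z_\ell\sigma^z_{\ell+1}},\qquad \xi_J=\ln\tan^2\tfrac J2,\quad\xi_h=\ln\tan^2\tfrac h2.\tag{2}$$

In both models we assume that $\xi_J$ and $\xi_h$ have densities bounded by $Ke^{-|\xi|/K}$ for some $K$. Every box distribution of nonzero width qualifies. We write $\mu_{J,h}$ for their means and $D_{J,h}$ for their variances. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $K$, and $a\asymp b$ means $cb\le a\le Cb$. In particular $D_{J,h}\asymp1$.

### B. The order parameter at infinite temperature

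With $M_z=\sum_\ell\sigma^z_\ell$, the time-averaged correlator is
$$\bar{\mathcal C}(t)=\frac1{t^2}\int_0^t\!dt_1\!\int_0^t\!dt_2\;2^{-L}\,\mathrm{Tr}[M_z(t_1)M_z(t_2)].\tag{3}$$
It gives the curvature of the dynamical potential of Ref. [5], through $-\partial_s^2\Theta|_{s=0}=t^2\bar{\mathcal C}(t)$. In the driven chain the integrals become sums over periods, weighted by $\cos(\Omega t_1)\cos(\Omega t_2)$. The choice $\Omega=0$ probes the spin glass and $\Omega=\pi$ probes the time crystal.

As in Ref. [5], we let $t\to\infty$ at fixed $L$. That work neglects the exponentially small splitting of paired eigenstates. We remove the splitting exactly by setting $h_1=h_L=\Omega$, with $\Omega=0$ in the static chain. The order parameter $\bar q$ is any limit point of the disorder average $\mathbb E\,\bar{\mathcal C}(\infty)/L$ as $L\to\infty$.

The distance from criticality is
$$\begin{aligned}
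&\text{static:}&&\delta=\delta_+=\mu_J-\mu_h,\\
&\text{Floquet:}&&\delta=\min(\delta_+,\delta_-),\qquad\delta_\pm=-\mu_h\cos\Omega\pm\mu_J .
\end{aligned}\tag{4}$$

**Theorem 1 (phase diagram).** In both models, $\bar q>0$ if $\delta>0$, and $\bar q=0$ if $\delta\le0$.

Time-crystalline order is therefore present exactly when $\mathbb E\ln|\tan\frac h2|>\big|\mathbb E\ln|\tan\frac J2|\big|$.

**Theorem 2 (critical lines).** Let $\delta>0$. In the static chain, and in the driven chain when $\max(\delta_+,\delta_-)\ge1/K$,
$$\bar q\asymp\delta^\beta,\qquad\beta=\frac{3-\sqrt5}2 .$$

**Theorem 3 (multicritical point).** Consider the driven chain with $\delta>0$.

(a) If $|D_J-D_h|\le K\delta$, then $\bar q\asymp(\delta_+\delta_-)^\beta$.

(b) For every $\gamma<2$ there is a $\nu>0$, depending only on $\gamma$, such that $\mu_J=0$ and $D_h\le\nu^2D_J$ imply $\bar q\le C_{K,\gamma}\,\delta^\gamma$.

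On the line $\mu_J=0$, case (a) has exponent $2\beta\approx0.76$, which case (b) excludes. Both cases occur for simple distributions.

- The ensemble of Ref. [12] mixes boxes of width $\pi$ centred on $0$ and $\pi$. Its $\mathbb E\xi^2$ does not depend on the mixture, so $D_J-D_h=\delta_+\delta_-$ and (a) applies.
- Case (b) applies when $J$ is uniform on the circle and $h$ lies in a narrow box near $\pi/2$.

Shifting every $h_\ell$ by $\pi$ multiplies $U_F$ by the global spin flip, up to a phase. This exchanges the two values of $\Omega$ and sends $\xi_h\to-\xi_h$. We therefore set $\Omega=0$ from now on.

## III. The order parameter of a single sample

### A. An exact formula

Introduce $N=2L-2$ Majorana operators
$$\gamma_{2\ell-1}=\Big(\prod_{j<\ell}\sigma^x_j\Big)\sigma^y_\ell,\qquad\gamma_{2\ell}=\Big(\prod_{j\le\ell}\sigma^x_j\Big)\sigma^z_{\ell+1}.$$
Then $\mathcal H=\sum_nt_n\,i\gamma_n\gamma_{n+1}$, with $t_{2\ell-1}=J_\ell$ and $t_{2\ell-2}=h_\ell$. By changing signs of the $\gamma_n$ we may take $t_n>0$, and $t_n<\pi$ in the driven case. Put $\tau_n=t_n$ (static) or $\tau_n=\tan(t_n/2)$ (Floquet), and $\xi_n=\ln\tau_n^2$.

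Let $A=\sum_nt_n(e_ne_{n+1}^T-e_{n+1}e_n^T)=A_J+A_h$. The static evolution rotates the $\gamma_n$ by $e^{2tA}$. One period of the drive rotates them by $O_hO_J$, where $O_{J,h}=e^{A_{J,h}}$. Products of $m$ distinct Majoranas are orthonormal under the normalised trace and transform as $\bigwedge^m\mathbb R^N$.

The spin $\sigma^z_1$ is conserved, and $\sigma^z_1\sigma^z_\ell\propto\gamma_1\cdots\gamma_m$ with $m=2\ell-2$. Different spins have different degrees, so the cross terms in Eq. (3) vanish:
$$\bar{\mathcal C}(\infty)=\sum_\ell q_\ell .\tag{5}$$
Here $q_\ell$ is the squared norm of the invariant part of $\Xi=e_1\wedge\dots\wedge e_m$.

Fix $1<\ell<L$ and let $P$ project onto the sites $n\le m$. Powers of $O_J$ commute with $P$ and fix $\Xi$. We may thus use $O_hO_J$, $O_JO_h$ or $O_J^{1/2}O_hO_J^{1/2}$ as the one-period rotation $O$. In this subsection we use the last form.

Write $\pm i\varepsilon_k$ for the eigenvalues of $A$, or $e^{\pm i\varepsilon_k}$ for those of $O$. Almost surely there is no nontrivial relation $\sum_kn_k\varepsilon_k=0$ with integers $|n_k|\le2$ (modulo $2\pi$ in the driven case). Indeed, the product of all these combinations, or of all $1-e^{i\sum n_k\varepsilon_k}$, is a polynomial in the coefficients of the characteristic polynomial. It is therefore analytic in the couplings, and it is nonzero for $h=0$ and generic $J$.

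The sublattice sign $(-1)^n$ reverses the rotation. Hence the $k$th rotation plane has an orthonormal basis $\phi^o_k,\phi^e_k$, supported on odd and even sites respectively. Without resonances, the invariant vectors of degree $m$ are spanned by $\bigwedge_{k\in S}(\phi^o_k\wedge\phi^e_k)$ with $|S|=\ell-1$. This gives
$$q_\ell=\sum_SP_o(S)P_e(S),\qquad P_o(S)=\det[\phi^o_k(2i-1)]^2,\quad P_e(S)=\det[\phi^e_k(2i)]^2,\tag{6}$$
where $k\in S$ and $1\le i<\ell$. By the Cauchy–Binet formula, $P_o$ and $P_e$ are probability distributions, under which $k\in S$ has probability $p_k^{o,e}=\|P\phi_k^{o,e}\|^2$.

The many-body spectrum is nondegenerate at fixed $\sigma_1^z$. So $q_\ell$ is also the Edwards–Anderson parameter, namely the mean of $\langle\sigma^z_\ell\rangle^2$ over these eigenstates.

Define $E_k=\varepsilon_k>0$ (static) or $E_k=\tan(\varepsilon_k/2)>0$ (Floquet). We claim that
$$P_e(S)/P_o(S)=\text{const}\times\prod_{k\in S}E_k^2.\tag{7}$$
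On each sublattice, $A^2$ or $O+O^T$ is tridiagonal with nonzero off-diagonal entries. The $i$th component of an eigenvector is then its first component times a fixed polynomial of degree $i-1$ in the eigenvalue. Up to constants, the two determinants in Eq. (6) are thus the same Vandermonde determinant, multiplied by $\prod_S\phi^o_k(1)$ and $\prod_S\phi^e_k(2)$ respectively.

It remains to check that $\tau_1|\phi^e_k(2)|=E_k|\phi^o_k(1)|$. In the static case this is the eigenvalue equation at site 1. In the driven case $O_he_1=e_1$, so $O$ maps $O_J^{-1/2}e_1$ to $O_J^{1/2}e_1$. Projecting onto the $k$th plane, a rotation by $\varepsilon_k$ connects the two vectors $(\cos\frac{t_1}2\,\phi_k^o(1),\pm\sin\frac{t_1}2\,\phi_k^e(2))$, which gives the relation.

### B. A lower bound

Let $\psi_k=(\phi^o_k\pm i\phi^e_k)/\sqrt2$ be the eigenvector belonging to $+\varepsilon_k$. The order is large when few modes straddle the bond $m$:
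$$q_\ell\ge e^{-4F},\qquad F=\sum_k(1+|\ln E_k|)\,\|P\psi_k\|\,\|(1-P)\psi_k\|.\tag{8}$$

To see this, apply Jensen's inequality to Eq. (6):
$$-\ln q_\ell\le-\sum_SP_o\ln P_o+\sum_SP_o\ln(P_o/P_e).$$
By subadditivity of entropy, the first term is at most $\sum_k2\sqrt{p^o_k(1-p^o_k)}$. Add the nonnegative quantity $\sum_SP_e\ln(P_e/P_o)$ to the second term. By Eq. (7), the result is $\sum_k(p_k^e-p_k^o)\ln E_k^2$. Finally, with $p_k=\frac12(p^o_k+p^e_k)=\|P\psi_k\|^2$, both $\sqrt{p^o_k(1-p^o_k)}$ and $|p_k^e-p_k^o|$ are at most $2\sqrt{p_k(1-p_k)}$. This proves Eq. (8).

### C. An upper bound

Set $\alpha=0$ for the static chain and $\alpha=1$ for the driven one. For $\omega>0$ define
$$\Phi(\Sigma)=\frac{1+\alpha\omega\Sigma}{\omega+\Sigma},\qquad g_{\gtrless}=\Phi\big(\tau_{m\pm1}^2\Phi(\tau_{m\pm2}^2\cdots\Phi(0))\big),\qquad y(\omega)=\tau_m^2\,g_<g_>.\tag{9}$$
The continued fractions run to the two ends of the chain. The quantity $y(\omega)$ measures the coupling across bond $m$ at energy scale $\omega$. We show that
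$$q_\ell\le\frac1{1+y(\omega)}\quad\text{for every }\omega>0.\tag{10}$$

Let $Q=(\omega+A)(\omega-A)^{-1}$ in the static case. In the driven case let $Q=(O-\rho)(1-\rho O)^{-1}$, with $\rho=(1-\omega)/(1+\omega)$. The matrix $Q$ rotates each plane, so its exterior power is orthogonal and fixes the invariant part of $\Xi$. Therefore
$$\det(PQP)=\langle\Xi,{\textstyle\bigwedge^m}Q\,\Xi\rangle\ge q_\ell-(1-q_\ell),$$
with the determinant taken on the range of $P$. It suffices to show that $\det(PQP)=(1-y)/(1+y)$. Subscripts $<$ and $>$ label the two blocks left when bond $m$ is removed, and $\Sigma=\tau_m^2g_>$.

*Static.* Successive Schur complements identify $g_\gtrless$ with the diagonal entry of $(\omega-A_\gtrless)^{-1}$ next to the cut. They also give
$$PQP=(\omega+A_<-\Sigma e_me_m^T)(\omega-A_<+\Sigma e_me_m^T)^{-1}.$$
The rank-one determinant formula and $A_<^T=-A_<$ yield the claim.

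*Floquet.* Write $O=O_JO_h=(O_<\oplus O_>)O_m$, where $O_m$ is the rotation on bond $m$. For the moment, let $g_\gtrless$ denote the diagonal entry of $(1+\rho O_\gtrless)(1-\rho O_\gtrless)^{-1}$ next to the cut. If $(1-\rho O)f$ vanishes on the right block, then
$$f_{m+1}=\tfrac12(g_>-1)\big[(\cos t_m-1)f_{m+1}-\sin t_m\,f_m\big].$$
Solving this gives $(O_mf)_m=rf_m$, with $r=(1-\Sigma)/(1+\Sigma)$. Hence $P(1-\rho O)^{-1}P$ and $PQP$ are obtained by replacing $O$ with $O_<[1+(r-1)e_me_m^T]$. Since $\det O_<=1$, the rank-one formula gives
$$\det(PQP)=\frac{1+\frac12(r-1)(g_<+1)}{1-\frac12(r-1)(g_<-1)}=\frac{1-\Sigma g_<}{1+\Sigma g_<}.$$

These diagonal entries do not depend on the order of the two layers, because one layer fixes the end site. The same elimination, applied with a single site as the retained block, gives the entry $(1+\rho r)/(1-\rho r)=\Phi(\Sigma)$. So they are the continued fractions of Eq. (9), and Eq. (10) follows.

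Each continued fraction contains an even number of copies of the monotone map $\Phi$. Thus $y(\omega)$ increases as the ends of the chain recede, to a limit $y_\infty(\omega)$. With $Y=\sup_\omega y_\infty(\omega)$, Eqs. (5) and (10) give
$$\bar q\le\mathbb E\,(1+Y)^{-1}.\tag{11}$$
Also, $|d\ln\Phi/d\ln\Sigma|\le1$, so $\ln Y$ is 1-Lipschitz in each $\xi_n$.

## IV. Localisation across a spin

To use Eq. (8) we must control $F$ whenever $y$ is small. For sites $i\le m<j$ and an integer $u$, put $I=[u,u+1)$ and
$$X_{ij}(u)=\sum_{k:\,\ln E_k\in I}|\psi_k(i)\psi_k(j)|\le1.$$
Let $\mathbb E'$ average over $\xi_{i-1},\dots,\xi_j$, with all other couplings frozen. We show that for every $\eta>0$,
$$\mathbb E'\big[X_{ij}(u)\,\mathbf 1\{y(e^u)\le\eta\}\big]\le C\min\big\{\eta^{1/4},\,e^{-c(j-i)/(1+u^2)}\big\}.\tag{12}$$
The bound is uniform in the frozen couplings and in $\delta$.

### A. Transfer recursion

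Conjugation by $\mathrm{diag}(i^n)$ turns $A$ into $i$ times a real symmetric hopping matrix. It turns each Floquet gate into $(1+i\tau_n\sigma^x)(1-i\tau_n\sigma^x)^{-1}$, where $\sigma^x$ now swaps the two sites of the bond.

For a static eigenvector, set $x_n=x_n'=\psi(n)$, $v_n=t_n\psi(n+1)$ and $v_n'=-t_{n-1}\psi(n-1)$.

For a Floquet eigenvector, write $O_h\psi=e^{i\varepsilon/2}\tilde\psi$ and $O_J\tilde\psi=e^{i\varepsilon/2}\psi$. Of the two amplitudes on site $n$, let $a_n$ be the one entering gate $n$, and $b_n$ the one entering gate $n-1$. Set
$$a_n=x_n-iv_n,\quad e^{i\varepsilon/2}b_n=x_n+iv_n,\quad b_n=x_n'+iv_n',\quad e^{i\varepsilon/2}a_n=x_n'-iv_n'.$$
Then $(x_n,v_n)$ is $(x_n',v_n')$ rotated by $\varepsilon/2$.

In both models the bond equations are $v_n=\tau_nx'_{n+1}$ and $v'_{n+1}=-\tau_nx_n$, with $v_1'=v_N=0$. All these numbers can be taken real. The ratio $z_n=v_n/x_n$ obeys
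$$z_1=\Psi_E(0),\qquad z_{n+1}=\Psi_E(-\tau_n^2/z_n),\qquad\Psi_E(z)=\frac{z+E}{1-\alpha Ez}.\tag{13}$$
Let $\tilde z_n$ obey the same recursion from the right end. For any bond $n$, the condition for $E$ to be an eigenvalue is
$$\tilde z_{n+1}(E)=\tau_n^2/z_n(E).\tag{14}$$

Define the sensitivities $w_n=\partial\ln E/\partial\xi_n$, with $w_0=w_N=0$. They satisfy
$$|\psi(n)|^2\le|w_{n-1}|+|w_n|.\tag{15}$$
In the static case, first-order perturbation theory gives $w_n=x_nv_n/E$, so $w_{n-1}+w_n=\psi(n)^2$. In the driven case it gives $w_n=2x_nv_n/\sin\varepsilon$. Writing $x_n+iv_n=|\psi(n)|e^{i\varphi}$, we have
$$w_n=|\psi(n)|^2\,\frac{\sin2\varphi}{\sin\varepsilon},\qquad w_{n-1}=-|\psi(n)|^2\,\frac{\sin(2\varphi-\varepsilon)}{\sin\varepsilon}.$$
Equation (15) follows from $|\sin\varepsilon|\le|\sin2\varphi|+|\sin(2\varphi-\varepsilon)|$.

It therefore suffices to prove Eq. (12) with $|\psi_k(i)\psi_k(j)|$ replaced by $|w^k_nw^k_{n'}|^{1/2}$, where $n\in\{i-1,i\}$ and $n'\in\{j-1,j\}$. Note that $n\le m\le n'$.

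### B. Weak coupling across the cut

By Eq. (14), all but finitely many $E$ are eigenvalues for at most one value of $\xi_n$. Changing variables from $\xi_n$ to $\ln E$ gives
$$\mathbb E_{\xi_n}\sum_k|w_n^k|\,\mathbf 1\{\ln E_k\in I'\}\le K|I'|\tag{16}$$
for any set $I'$ that does not depend on $\xi_n$.

By Eq. (13), $-1/z_m(E)$ is a real rational function which maps the upper half-plane to itself. (For $\alpha=1$, note that $\Psi_E$ multiplies $\frac{1+iz}{1-iz}$ by $\frac{1+iE}{1-iE}$.) Its value at $E=i\omega$ is $ig_<$. By the Poisson formula, it carries the Cauchy distribution of width $\omega$ to that of width $g_<$; this is the Boole–Löwner identity. Taking $\omega=e^u$, the set
$$I_<=\{u'\in I:\ 1/|z_m(e^{u'})|\ge g_</\sqrt\eta\}$$
has length at most $C\sqrt\eta$. It depends only on couplings to the left of bond $m$. Define $I_>$ likewise, using $\tilde z_{m+1}$ and $g_>$.

If $y(e^u)\le\eta$, Eq. (14) forces every $\ln E_k\in I$ into $I_<\cup I_>$. For the contribution of $I_<$, use the Cauchy–Schwarz inequality, and then apply Eq. (16) to $w_n$ on $I$ and to $w_{n'}$ on $I_<$. The result is at most $C\eta^{1/4}$. The set $I_>$ is treated symmetrically. This proves the first bound in Eq. (12).

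### C. Decay with distance

For $n=n'$, Eq. (16) suffices, so let $n<n'$. A real Möbius map $\mathsf g$ acts unitarily on $L^2(\mathbb R,dz/|z|)$ by
$$(U_{\mathsf g}\phi)(\mathsf gz)=\phi(z)\,\big|d\ln|\mathsf gz|/d\ln|z|\big|^{-1/2}.$$

Following Refs. [17,18], change variables from $\xi_{n'}$ to $\ln E$. At fixed $E$ we have $|w_n/w_{n'}|=|d\xi_{n'}/d\xi_n|$, so
$$\mathbb E_{\xi_n,\xi_{n'}}\sum_{k:\,\ln E_k\in I}|w^k_nw^k_{n'}|^{1/2}\le\int_Id\ln E\;\langle f',U_{\mathsf g}f\rangle.\tag{17}$$
Here $f$ and $f'$ are the densities, with respect to $dz/|z|$, of $-\tau_n^2/z_n$ and $\tau_{n'}^2/\tilde z_{n'+1}$. Their squared norms are at most $K$. The map $\mathsf g$ propagates $-\tau_n^2/z_n$ to $z_{n'}$ by Eq. (13).

Averaging an intermediate coupling replaces the unitary of $z\mapsto-\tau^2/z$ by a contraction $\mathcal T$. In the variable $\ln|z|$, this is a reflection followed by convolution with the density of $\xi$. Write $U=U_{\Psi_E}$ and $\Lambda=|\ln E|+C$, with $C$ large. The second bound in Eq. (12) follows from Eq. (17) once we show
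$$\|\mathcal T_3U\mathcal T_2U\mathcal T_1\|\le1-c/\Lambda^2\tag{18}$$
for any three consecutive bonds.

The Fourier multiplier of $\mathcal T$ satisfies
$$1-|\mathbb Ee^{ik\xi}|^2=\mathbb E[1-\cos k(\xi-\xi')]\ge c\min(k^2,1),$$
where $\xi'$ is an independent copy of $\xi$. This holds because $\xi-\xi'$ has bounded density and lies in $[-C,C]$ with probability at least $1/2$.

Suppose $\|\phi\|\le1$ and $\|\phi\|^2-\|\mathcal T\phi\|^2\le\epsilon\le1$. The part of $\phi$ with $|k|>1$ then has squared norm at most $C\epsilon$. The remaining part $\phi_0$ obeys $\|\phi_0\|_\infty^2\le2\|\phi_0\|\|\phi_0'\|\le C\sqrt\epsilon$. The same holds for $\mathcal T\phi$. Hence both functions have mass, meaning squared norm, at most $C\Lambda\sqrt\epsilon$ in the window $\mathcal W=\{|\ln|z||\le\Lambda\}$.

Now suppose that a unit vector $\phi$ loses at most $\epsilon$ of its mass under the product in Eq. (18). Put $\phi_1=\mathcal T_1\phi$ and $\phi_2=\mathcal T_2U\phi_1$. Each of $\phi_1,U\phi_1,\phi_2,U\phi_2$ has mass at most $C\Lambda\sqrt\epsilon$ in $\mathcal W$.

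*Floquet.* The map $\Psi_E$ sends the complement of $\mathcal W$ to within a factor 2 of $E$ or of $-1/E$, and hence into $\mathcal W$. So $1-\epsilon\le\|\phi_1\|^2\le C\Lambda\sqrt\epsilon$.

*Static.* The map $\Psi_E$ sends $|z|<e^{-\Lambda}$ into $\mathcal W$. Up to mass $C\Lambda\sqrt\epsilon$, the functions $\phi_1$ and $\phi_2$ therefore live on $|z|>e^\Lambda$, and $U\phi_1$ lives on $|z|>e^{\Lambda-1}$. The block of $\mathcal T_2$ between these regions has norm at most $\mathbb P(\xi>2\Lambda-1)\le1/2$. So $\sqrt{1-\epsilon}\le\|\phi_2\|\le\frac12+C(\Lambda\sqrt\epsilon)^{1/2}$.

In both cases $\epsilon\ge c/\Lambda^2$. This proves Eq. (18) and completes the proof of Eq. (12).

## V. Random landscapes and the critical exponent

Both bounds on $q_\ell$ now depend on the probability that $y_\infty$ stays small at all scales. Let $\Pi=\delta^\beta$ under the hypotheses of Theorem 2, and $\Pi=(\delta_+\delta_-)^\beta$ under those of Theorem 3(a). We show that
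$$\mathbb P(\ln Y\le s)\le Cs^4\,\Pi\qquad(s\ge1),\tag{19}$$
$$\mathbb P(\mathcal A)\ge c\,\Pi,\qquad\mathcal A=\{\ln y_\infty(e^u)\le C-|u|^{1/5}\text{ for all real }u\}.\tag{20}$$

### A. Brownian landscapes as a limiting case

A *landscape* is a pair $B,B'$ of independent, identically distributed Brownian motions started at $0$. Let $\kappa\ge0$ be twice the ratio of their drift to their variance. Let $T_r$ be the time at which the range of $B$, its maximum minus its minimum, first equals $r$. Write $M(r)$ for its maximum and $x(r)$ for its position at that time. Primes refer to $B'$, and $\mathcal F_r$ is the history of the two paths up to $T_r$ and $T'_r$. Define
$$\chi(r)=M(r)+M'(r)-r.$$
We need three estimates, the last of them for $R\ge2$:
$$\mathbb P\big(\chi>0\text{ on }[R,\infty)\,\big|\,\mathcal F_R\big)\le C(\kappa R)^\beta,\tag{21}$$
$$\mathbb P\big(\chi>0\text{ on }[R,\infty)\big)\ge c\min(1,\kappa R)^\beta,\tag{22}$$
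$$\mathbb P\big(|\min\nolimits_{[R,2R]}\chi|\le2R^{1/5}\big)\le CR^{-4/5}\ln R.\tag{23}$$

Let $\theta(r)$ be $1$ if $x(r)$ is the maximum and $0$ if it is the minimum. Then $dM/dr=\theta$ and $x=M-(1-\theta)r$. The gambler's ruin formula shows that $\theta$ is a Markov process with flip rates
$$\lambda_{1\to0}=\frac{\kappa}{e^{\kappa r}-1}\le\frac1r\le\frac{\kappa}{1-e^{-\kappa r}}=\lambda_{0\to1}.$$
It also shows that $M(r)$ has density $\kappa e^{-\kappa(r-M)}/(1-e^{-\kappa r})$ on $[0,r]$. This density is nondecreasing and at most $\kappa+1/r$.

Put $a=x+M'=\chi+\theta r$, $a'=x'+M$ and $b=M+M'$, and consider
$$H=(a+a')\,b^{\beta-1}-\beta\,aa'\,b^{\beta-2}.\tag{24}$$
While $\chi>0$ we have $r<b\le2r$ and $0<a,a'\le b$. Thus $H\asymp(a+a')r^{\beta-1}$ and $H\le4r^\beta$. The process $\chi$ can reach zero only with $\theta=\theta'=0$, and then $H=0$.

The function $H$ is affine in $x$, with $\partial_xH\ge0$. Moreover,
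$$\partial_MH\big|_{x=M}=-(\beta^2-3\beta+1)\,a'b^{\beta-2}=0,$$
which is the origin of the value of $\beta$. A flip moves $x$ by $\pm r$. So the path $B$ contributes a drift $(1-r\lambda_{1\to0})\partial_xH$ to $H$ when $\theta=1$, and $(r\lambda_{0\to1}-1)\partial_xH$ when $\theta=0$. The same holds for $B'$. Stopped at the first zero of $\chi$, the process $H$ is therefore a submartingale, and a martingale if $\kappa=0$.

*Derivation of Eq. (21).* First let $\kappa=0$ and $R'\ge R$. If $\chi(R')>0$, it remains positive until $2R'$ with conditional probability at most $(a+a')/R'$. Indeed, either $a+a'\ge R'$, or $\theta=\theta'=0$ and a flip must occur within a distance $\chi=a=a'$. By the martingale property, positivity on $[R,2R']$ then has probability at most $C(R/R')^\beta$, given $\mathcal F_R$.

For $\kappa=0$, let $R'\to\infty$. For $0<\kappa\le1/(2R)$, take $2R'=1/\kappa$. Each path moves by at most $1/\kappa$, so its Girsanov density is at most $e^{1/2}$, and Eq. (21) follows. For larger $\kappa$ the bound is trivial.

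*Derivation of Eq. (22).* We may assume $R\le1/\kappa$. With probability at least $1/16$, both $M(R)$ and $M'(R)$ exceed $3R/4$. Hence $\mathbb E[H(R);\chi(R)>0]\ge cR^\beta$.

If $\chi$ is positive at $r=1/\kappa$, it stays positive provided that $B$ never falls by $a$, or $B'$ never falls by $a'$. This has probability $1-e^{-\kappa(a+a')}\ge c\kappa^\beta H$. The submartingale property now gives Eq. (22).

*Derivation of Eq. (23).* Given $\mathcal F_R$, the law of $\min_{[R,2R]}\chi-\chi(R)$ depends only on $(\theta,\theta')$, which takes four values. The density of $\chi(R)$ is at most $\kappa+1/R$. The probability is therefore at most $16R^{1/5}(\kappa+1/R)$, which suffices if $\kappa R\le4\ln R$. Otherwise use $\chi(r)\ge r+\inf B+\inf B'$, together with $\mathbb P(\inf B\le-R/4)=e^{-\kappa R/4}$.

### B. Landscapes of the Ising chains

Define the random walk $W_n=\sum_{j=1}^n(-1)^{j-1}\xi_{m+j}$, and similarly $W'_n$ to the left of bond $m$. For $\omega\le1$, the infinite continued fraction obeys
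$$g_>\le\frac{e^{-W_n}}{\omega}+\omega\sum_{j=0}^{n-1}e^{-W_j}\ \ (n\text{ even}),\qquad\frac1{g_>}\le\frac{e^{W_n}}{\omega}+\omega\sum_{j=0}^{n-1}e^{W_j}\ \ (n\text{ odd}).\tag{25}$$
To check this, let $g_j$ be the tail of the fraction after $j$ steps, and put $G_j=e^{-W_j}g_j^{(-1)^j}$. The inequalities $\Phi\le\omega+1/\Sigma$ and $1/\Phi\le\omega+\Sigma$ give $G_j^{\pm1}\le G_{j+1}^{\pm1}+\omega e^{\mp W_j}$. Iterate these and use $g_n\le1/\omega$.

Large $\omega$ needs no separate analysis. In the static chain, $y\le\tau_m^2/\omega^2$. In the driven chain, $\Phi_\omega(\Sigma)=\Phi_{1/\omega}(1/\Sigma)=1/\Phi_{1/\omega}(\Sigma)$, so $\omega\to1/\omega$ is equivalent to $\xi_J\to-\xi_J$. The driven chain thus has two walks $W^\pm$ on each side, with mean increments $\delta_\pm$ per two steps. They govern $\omega\le1$ and $\omega\ge1$ respectively.

Suppose that continuous paths $B,B'$ reach range $r$ by time $n-1$. Suppose also that $|W^\pm_j-B_t|\le\Delta$ whenever $j,t\le n$ and $|j-t|\le2$, and likewise on the left. Apply Eq. (25) at the last even index up to the time of the maximum of $B$, and at the odd index nearest the time of its minimum. This gives $|\ln g_>-r/2+M(r)|\le\Delta+\ln(n+1)$, and hence
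$$\big|\ln y_\infty(e^{\mp r/2})+\chi(r)\big|\le|\xi_m|+2\Delta+2\ln(n+1).\tag{26}$$

We obtain such paths from Sakhanenko's theorem [22]. Let $\zeta_i$ be independent and centred, with $\lambda\,\mathbb E|\zeta_i|^3e^{\lambda|\zeta_i|}\le\mathbb E\zeta_i^2$. The theorem couples them to independent centred Gaussians with the same variances, so that the largest difference $\Delta$ of partial sums obeys
$$\mathbb Ee^{c\lambda\Delta}\le1+\lambda\Big(\sum_i\mathbb E\zeta_i^2\Big)^{1/2},$$
with $c$ absolute. In our case $\lambda$ depends only on $K$.

Apply this independently on each side, in each dyadic block of indices, and separately to $\xi_J$ and $-\xi_h$. It produces independent Brownian motions $B^J$ and $B^h$, with drifts $\mu_J/2$ and $-\mu_h/2$ and variances $D_J/2$ and $D_h/2$. The walks $W^\pm$ are approximated by
$$B^\pm=B^h\pm B^J.\tag{27}$$
These two landscapes are independent exactly when $D_J=D_h$.

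We now choose *reference landscapes*. For Theorem 2 there is one, the landscape belonging to $\delta$. For Theorem 3(a) there are two, obtained from Eq. (27) by rescaling the fluctuating part of $B^h$ to the variance of $B^J$. These two are independent. In each case $\kappa\asymp\delta_\pm$ for the corresponding sign.

Let $R\ge C$ be a power of 2, and let $n_R$ be the first power of 2 above $R^{21/10}$. Let $\mathcal E_R$ be the event that, up to time $n_R$, one of the following occurs:

1. $|\xi_m|$, or the error $\Delta$ of some path in Eq. (27), exceeds $R^{1/5}/8$.
2. Some original or reference path has not reached range $2R$ by time $n_R-1$.
3. Some original or reference path with $\delta_\pm\ge R^{-9/10}$ falls below $-R/4$.
4. We have $\delta<R^{-9/10}$, and a reference path differs from its original by more than $R^{1/5}/8$.

Each has probability at most $Ce^{-cR^{1/10}}$. For the first, this follows from Sakhanenko's bound and the exponential tails of single increments. The others are elementary Brownian estimates. In the last, the difference has standard deviation at most $C\delta\sqrt{n_R}\le CR^{3/20}$.

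Call $R$ *bad* if $\mathcal E_R$ occurs, or if the event in Eq. (23) occurs for a reference landscape. If $R$ is not bad, we have a dichotomy:

- **(I)** If every reference $\chi$ is positive on $[R,2R]$, then $\ln y_\infty(e^u)\le-R^{1/5}$ for $R\le2|u|\le2R$.
- **(II)** Otherwise, $\ln Y>R^{1/5}$.

Indeed, for a sign with $\delta_\pm\ge R^{-9/10}$, the original $\chi$ and any reference $\chi$ are at least $R/2$ on $[R,2R]$, and we apply Eq. (26) to the original paths. Any other sign has a reference landscape, for which Eq. (26) holds with error at most $R^{1/5}$. In the static chain, $u>0$ is covered by $y\le\tau_m^2/\omega^2$.

Let $V_R$ be the event that every reference $\chi$ is positive on $[R,\infty)$. We claim that
$$\mathbb P(R\text{ is bad and }V_{2R}\text{ occurs})\le CR^{2\beta-4/5}\ln R\;\Pi.\tag{28}$$
The event in Eq. (23) is determined by $\mathcal F_{2R}$, so its contribution is bounded by Eqs. (21) and (23).

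For $\mathcal E_R$, condition on everything up to time $n_R$. Later increments are independent of this, by the blockwise construction. Let $R'$ be $2R$ plus the largest range of a reference path at that time. Equation (21) at scale $R'$ bounds the conditional probability of $V_{2R}$ by $CR'^{2\beta}\Pi$. The moments of $R'$ grow polynomially in $R$, so the Cauchy–Schwarz inequality completes the proof of Eq. (28). Since $2\beta<4/5$, its right side is summable over powers of 2.

*Derivation of Eq. (19).* By the Borel–Cantelli lemma, only finitely many scales are bad. Let $R_s$ be the first power of 2 above $\max(s^5,C)$. If $\ln Y\le s$, alternative (II) is impossible for $R\ge R_s$. Either $V_{R_s}$ occurs, or there is a last bad scale $R\ge R_s$ and $V_{2R}$ occurs. Equations (21) and (28) bound the total probability by $Cs^{10\beta}\Pi\le Cs^4\Pi$.

*Derivation of Eq. (20).* By Eq. (22), $\mathbb P(V_{R_0})\ge\mathbb P(V_1)\ge c\Pi$. By Eq. (28), we can choose $R_0$, depending only on $K$, so that on at least half of this event no scale $R\ge R_0$ is bad. There (I) gives the required bound for $2|u|\ge R_0$. For $2|u|\le R_0$, Eq. (26) and $|\chi(r)|\le r$ bound $\ln y_\infty$ by a constant.

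## VI. Results for the static and driven spin glasses

The upper bounds in Theorems 2 and 3(a) follow from Eqs. (11) and (19):
$$\bar q\le\sum_{s\ge1}e^{1-s}\,\mathbb P(\ln Y\le s)\le C\Pi.$$

For the lower bounds we show that $F$ has bounded mean even when conditioned on the rare event $\mathcal A$. Fix $i,j,u$, and define
$$d=j-i+2,\qquad\eta_u=e^{C-|u|^{1/5}},\qquad X=X_{ij}(u)\,\mathbf 1\{y(e^u)\le\eta_u\}.$$
Since $y\le y_\infty$, we have $X=X_{ij}(u)$ on $\mathcal A$. Let $\epsilon$ be the right side of Eq. (12) at $\eta=\eta_u$.

Let $Z=\sum_{n=i-1}^j|\xi_n|$, so that $\mathbb P(Z\ge s)\le Ce^{-cs/d}$. Let $Y^0$ be the value of $Y$ when these $d$ variables are set to zero. It is independent of them, and the Lipschitz property gives $e^{-Z}Y\le Y^0\le e^ZY$. Since $Z\le Cd$ with probability at least $1/2$, Eq. (19) implies
$$\mathbb P(\ln Y^0\le s)\le C(s+d)^4\,\Pi.$$

On $\mathcal A$ we have $\ln Y^0\le C+Z$. Split according to the value of $Z$, and apply the Cauchy–Schwarz inequality to $\mathbb E'$, using $X^2\le X$:
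$$\mathbb E[X;\mathcal A]\le\sum_{s\ge1}\mathbb P(\ln Y^0\le C+s)\sqrt{\epsilon\,\mathbb P(Z\ge s-1)}\le Cd^5\sqrt\epsilon\;\Pi .$$
Now $\|P\psi\|\|(1-P)\psi\|\le\sum_{i\le m<j}|\psi(i)\psi(j)|$, and at most $d$ pairs $(i,j)$ share a given $d$. Bounding the minimum in Eq. (12) by the geometric mean, we get
$$\mathbb E[F;\mathcal A]\le C\Pi\sum_{u\in\mathbb Z}(2+|u|)\,\eta_u^{1/16}\sum_{d\ge1}d^6e^{-cd/(1+u^2)}\le C\Pi.\tag{29}$$

By Eq. (20), $\mathbb E[F|\mathcal A]\le C$. Equation (8) and Jensen's inequality then give
$$\mathbb E q_\ell\ge\mathbb P(\mathcal A)\,e^{-4\mathbb E[F|\mathcal A]}\ge c\,\Pi$$
for every $\ell$ and $L$. This proves Theorems 2 and 3(a).

Any point with $\delta>0$ satisfies the hypothesis of Theorem 2 once $K$ is enlarged. This gives the first half of Theorem 1. For the second half, by Eq. (11), it suffices to show that $Y=\infty$ almost surely.

If $\delta<0$, the corresponding walks tend linearly to $-\infty$. Letting $n\to\infty$ in Eq. (25) gives $1/g_>\le\omega\sum_je^{W_j}$, where the sum converges. The same holds for $g_<$, so $y_\infty$ is unbounded.

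If $\delta=0$, Eq. (21) shows that the driftless landscape has $\chi\le0$ at arbitrarily large scales. The event in Eq. (23), and failures 1 and 2, occur at only finitely many scales. Equation (26) then gives $\ln Y>R^{1/5}$ for infinitely many $R$. This completes Theorem 1.

## VII. Non-universality at the multicritical point

Order requires $\chi$ to remain positive in both landscapes of Eq. (27). When the field disorder is weak, these landscapes are almost mirror images, and the two requirements conflict. We use this to prove Theorem 3(b).

Let $\mu_J=0$. Then $B^J$ is driftless and $B^h$ has drift $\delta/2$. Fix a small $\eta>0$. We may take $\delta$ as small as we like, since $\bar q\le1$. Consider the powers of 2 with $\delta^{-\eta}\le R\le\delta^{\eta-1}$. Their number is
$$n=(1-2\eta)\log_2(1/\delta)+O(1).$$
Outside an event of probability $O(\delta^3)$, failures 1 and 2 occur at none of these scales. Equations (11) and (26) give
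$$\bar q\le O(\delta^3)+\mathbb P\big(\chi^\pm(R)\ge-2R^{1/5}\text{ for both signs and all }n\text{ scales}\big).\tag{30}$$

Let $\chi^J$, $M^J$ and $T_R$ refer to the landscape $B^J$, and set
$$e_R=\sup_{t\le T_R}|B^h_t|,\qquad\zeta_R=e_R+e'_R.$$
By time $T_R$, the path $B^+$ has maximum at most $M^J+e_R$ and minimum at most $M^J-R+e_R$. Whether its range reaches $R$ before or after that time, it follows that $M^+(R)\le M^J(R)+e_R$. Reflecting $B^J$ replaces $M^J$ by $R-M^J$. Therefore $\chi^\pm\le\pm\chi^J+\zeta_R$, and the event in Eq. (30) forces
$$|\chi^J(R)|\le\zeta_R+2R^{1/5}\tag{31}$$
at every scale.

Given the history of $B^J$ and $B'^J$ up to range $R/2$, the variable $[\chi^J(R)-\chi^J(R/2)]/R$ has one of four fixed laws. Each has an atom of mass $1/4$, which is the probability of no flip, and is otherwise continuous. We can thus choose $a>0$, depending only on $\eta$, so that $|\chi^J(R)|\le2aR$ has conditional probability at most $\frac14+\eta$. The probability that this happens at $(1-\eta)n$ or more scales is at most
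$$\binom n{\lfloor\eta n\rfloor}\big(\tfrac14+\eta\big)^{(1-\eta)n}.\tag{32}$$

Otherwise Eq. (31) requires $\zeta_R>aR$ at more than $\eta n$ scales. Let $\nu R\,s_R$ be the oscillation of $B^h$ between $T_{R/2}$ and $T_R$, starting from time $0$ for the first scale. In units of $R^2/D_J$, the length of this interval has a universal exponential tail, conditionally on the past.

The path $B^h$ is independent of $B^J$, we have $D_h\le\nu^2D_J$, and $\delta R\le\nu D_J$ for small $\delta$. Hence $\mathbb E[e^{c_0s_R}\,|\,\text{past}]\le2$, with $c_0$ absolute. Since $\sum_R\zeta_R/R\le2\nu\sum_R(s_R+s'_R)$, this second possibility has probability at most
$$4^n\,e^{-c_0a\eta n/(2\nu)}\le4^{-n},\tag{33}$$
provided $\nu$ is small in terms of $\eta$ alone.

As $\eta\to0$, the exponents of $\delta$ in Eqs. (32) and (33) tend to $2$. Choosing $\eta$ in terms of $\gamma$ proves Theorem 3(b).

## VIII. Conclusion

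For the free-fermion Ising chains, the infinite-temperature correlator of Ref. [5] is a sharp order parameter. It is extensive throughout the spin glass and time crystal phases and nowhere else, and it vanishes on the critical lines with exponent $(3-\sqrt5)/2$. In the driven chain a spin must stay ordered in two landscapes at once. Their correlation, $(D_h-D_J)/(D_h+D_J)$, survives at all scales and makes the multicritical onset depend on the disorder distribution.

The results have three limitations. The proofs rely on free fermions and do not cover $J_x\ne0$. The upper bounds take $t\to\infty$ before $L\to\infty$, whereas the lower bounds hold in either order, because $\bar{\mathcal C}(t)\ge\bar{\mathcal C}(\infty)$. Finally, we have not determined the multicritical exponent for general $D_h/D_J$, or the decay in time at criticality.
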